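\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\CH}{CH}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Om}{\Omega}

\title[The condition $\SC_r$]{Cohen--Macaulay Rings Satisfying the Condition $\SC_r$}
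\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D02, 13D15, 14C15}
\keywords{Cohen--Macaulay modules, Cohen--Macaulay approximations, syzygies, Grothendieck groups, Chow groups}

\begin{document}

\begin{abstract}
For every $r$ we characterize the Cohen--Macaulay local rings satisfying Kato's condition $\SC_r$, that is, those over which every maximal Cohen--Macaulay module arises as an approximation of a module of codimension $r$. The answer was known for $r\le2$. We apply it to Chow groups and to hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A standard way to produce maximal Cohen--Macaulay (MCM) modules is to take syzygies or, dually, Cohen--Macaulay approximations \cite{ab} of modules of smaller dimension. One would like to know when all MCM modules are obtained from a given codimension $r$. Yoshino and Isogawa \cite{yi} answered this for $r=2$ over normal Gorenstein surface singularities. Kato \cite{ka} named the property $\SC_r$ and proved that a complete Gorenstein local ring satisfies $\SC_1$ exactly when it is a domain, and $\SC_2$ exactly when it is factorial (see also \cite[Chapter 11]{lw}). Matsui and Takahashi \cite{mt} showed that the weaker property, in which direct summands of approximations are allowed, amounts to regularity in codimension $r-1$. The condition itself has recently been studied by Bartels \cite{b1,b2}, also for non-Gorenstein rings. To our knowledge, no characterization of the rings satisfying $\SC_r$ was available for any $r\ge3$.

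Here we give such a characterization for all $r$, without assuming the ring to be Gorenstein or complete. The ring must be regular in codimension $r-1$, and its Grothendieck group must be generated by the ring itself and the modules of codimension at least $r$. We also decide which individual modules come from codimension $r$. For $r\ge2$ they turn out to be syzygies of Cohen--Macaulay quotient rings, which extends the Bourbaki sequences of Herzog and K\"uhl \cite{hk} to higher codimension. Kato's results suggest that the answer should be the vanishing of Chow groups. We prove that this is so for $r=3$ and is not so for $r=5$.

The proof combines the extension theorem of Thomason and Trobaugh \cite{tt} with a shortening of complexes by Koszul complexes. These tools were used by Roberts and Srinivas \cite{rs} and by Foxby and Halvorsen \cite{fh} in the study of modules of finite projective dimension.

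Throughout, $(R,\fm,k)$ is a Cohen--Macaulay local ring of dimension $d$, and $1\le r\le d$. Modules are finitely generated, and $M^*=\Hom_R(M,R)$. The \emph{codimension} of $M$ is $d-\dim M$. We count the zero module as MCM. Modules $M,N$ are \emph{stably isomorphic} if $M\oplus R^a\simeq N\oplus R^b$ for some $a,b$. The $i$-th syzygy $\Om^iM$ is defined up to stable isomorphism. The ring is \emph{regular in codimension $r-1$} if $R_\fp$ is regular whenever $\hgt\fp<r$.

\begin{definition}\label{11}
An MCM module \emph{comes from codimension $r$} if it is stably isomorphic to $\Om^rC$ for a Cohen--Macaulay module $C$ of codimension $r$. The ring $R$ \emph{satisfies $\SC_r$} if every MCM module comes from codimension $r$.
\end{definition}

Our criteria use two Grothendieck groups.

\begin{definition}\label{12}
\begin{enumerate}
\item $G_0(R)$ is the Grothendieck group of all $R$-modules. Its subgroup generated by the modules of codimension at least $i$ is denoted by $F^i$.
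\item An open set $U\subseteq\Spec R$ is \emph{$r$-large} if it contains all primes of height less than $r$. We write $K_0(U)$ for the Grothendieck group of perfect complexes on $U$.
\item A module $N$ is \emph{$K$-trivial below codimension $r$} if there is an $r$-large open set $U$ such that $N|_U$ is locally free and $[N|_U]\in\ZZ[\cO_U]$ in $K_0(U)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{13}
Definition~\ref{11} agrees with the usual one. Suppose that $R$ has a canonical module $\omega$ and put $M^\dagger=\Hom_R(M,\omega)$. An \emph{approximation} of a module is an epimorphism onto it from an MCM module, with kernel of finite injective dimension. It is unique up to adding copies of $\omega$ \cite{ab}. If $C$ is Cohen--Macaulay of codimension $r$, dualizing its free resolution $P_\bullet$ gives an exact sequence
\[
0\to P_0^\dagger\to\dots\to P_{r-1}^\dagger\to(\Om^rC)^\dagger\to\Ext^r_R(C,\omega)\to0 .
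\]
So $(\Om^rC)^\dagger$ is an approximation of $\Ext_R^r(C,\omega)$. Now $\dagger$ is a duality on MCM modules, and $\Ext^r_R(-,\omega)$ is a duality on Cohen--Macaulay modules of codimension $r$. Hence $R$ satisfies $\SC_r$ if and only if every MCM module is, up to copies of $\omega$, an approximation of a Cohen--Macaulay module of codimension $r$. For Gorenstein rings this is the condition of \cite{ka}; cf.\ \cite[Section 3]{b1}.
\end{remark}

\section{The Main Theorem}\label{s2}

\begin{theorem}\label{main}
The ring $R$ satisfies $\SC_r$ if and only if it is regular in codimension $r-1$ and
\[
G_0(R)=\ZZ[R]+F^r .
\]
Moreover, for an MCM module $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ comes from codimension $r$.
\item $X$ is $K$-trivial below codimension $r$.
\end{enumerate}
If $r\ge2$, they are also equivalent to
\begin{enumerate}
\item[(3)] $X$ is stably isomorphic to $\Om^r(R/I)$, where $I$ is an ideal of height $r$ and $R/I$ is Cohen--Macaulay.
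\end{enumerate}
If $R$ is regular in codimension $r-1$, then \textup{(1)} and \textup{(2)} are also equivalent to
\begin{enumerate}
\item[(4)] $[X]\in\ZZ[R]+F^r$.
\end{enumerate}
\end{theorem}

The main point is the implication (2)$\Rightarrow$(1). Condition (2) provides a free complex that agrees with $X^*$ in small codimension, but gives no bound on its length. We shall cut it down to length $r$, after which its dual is forced to be a resolution. This takes several lemmas.

We write $K(\bx)$ for the Koszul complex of a sequence $\bx$, and $\bx^n$ for the sequence of $n$-th powers. If $\bx$ is an $R$-sequence of length $r$, then $K(\bx)$ is exact at every prime of height less than $r$. The first lemma is a variant of a construction in \cite{fh}.

\begin{lemma}\label{22}
Let $Z=(Z_r\to\dots\to Z_1\to Z_0)$ be a complex of modules with $Z_0$ free. Suppose that $H_0(Z),\dots,H_{r-1}(Z)$ vanish at all primes of height less than $r$. Then there are an $R$-sequence $\bx$ of length $r$ and a chain map $\varphi:K(\bx)\otimes Z_0\to Z$ which is the identity in degree $0$.
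\end{lemma}

\begin{proof}
Since $R$ is Cohen--Macaulay, there is an $R$-sequence $\by=(y_1,\dots,y_r)$ in $\fm$ that annihilates these homology modules. Let $\tau:K(\by^{n+1})\to K(\by^n)$ be the chain map that multiplies the basis element $e_S$ by $\prod_{j\in S}y_j$. It is the identity in degree $0$, and in positive degrees its image lies in $(\by)K(\by^n)$.

Start with $n=1$ and $\varphi_0=1$. Suppose that, for some $1\le i\le r$, maps $\varphi_0,\dots,\varphi_{i-1}$ commuting with the differentials have been defined on $K(\by^n)\otimes Z_0$. The map $\varphi_{i-1}\partial_i$ takes values in the cycles of $Z_{i-1}$. Therefore
\[
\varphi_{i-1}\tau\,\partial_i=\varphi_{i-1}\partial_i\,\tau
\]
takes values in $(\by)$ times the cycles, hence in the boundaries. Its source is free, so it lifts to a map $\varphi_i$ with values in $Z_i$. Replace $n$ by $n+1$ and $\varphi_j$ by $\varphi_j\tau$ for $j<i$, and continue.
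\end{proof}

We use the following case of \cite[5.2.2(a)]{tt}: a perfect complex on an open set $U\subseteq\Spec R$ is isomorphic in the derived category $D(U)$ to the restriction of a perfect complex on $\Spec R$ if and only if its class lies in the image of $K_0(\Spec R)\to K_0(U)$. As $R$ is local, this image is $\ZZ[\cO_U]$.

\begin{lemma}\label{23}
If $N$ is $K$-trivial below codimension $r$, there are a bounded complex $P$ of free modules and a chain map $P\to N$ which is a quasi-isomorphism at every prime of height less than $r$.
\end{lemma}

\begin{proof}
Take $U$ as in Definition~\ref{12}. By the result just quoted, there are a bounded free complex $P'$ and an isomorphism $g:P'|_U\to N|_U$ in $D(U)$. Let the complement of $U$ be defined by $\bz=(z_1,\dots,z_s)$. Let $K^+(n)$ be the complex $K_s(\bz^n)\to\dots\to K_1(\bz^n)$, with $K_1$ placed in degree $0$. The last Koszul differential gives a map $\varepsilon:K^+(n)\to R$, which is a quasi-isomorphism on $U$.

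The \v Cech complex of the covering of $U$ by the sets $z_j\ne0$ is the direct limit of the complexes $K^+(n)^*$. Consequently
\[
\Hom_{D(U)}(P'|_U,N|_U)=\varinjlim_n H^0\Hom_R(P'\otimes K^+(n),N).
\]
So for some $n$ there is a chain map $P'\otimes K^+(n)\to N$ whose restriction to $U$ is $g\circ(1\otimes\varepsilon)$. Take $P=P'\otimes K^+(n)$.
\end{proof}

\begin{lemma}\label{24}
If $N$ is $K$-trivial below codimension $r$, there is a complex
\[
0\to Y_r\to\dots\to Y_1\to N\oplus R^a\to0
\]
with $Y_1,\dots,Y_r$ free, which is exact at every prime of height less than $r$.
\end{lemma}

\begin{proof}
Call a bounded complex $Y$ \emph{admissible} if $Y_i$ is free for $i\ne0$, the module $Y_0$ is the direct sum of $N$ and a free module, and $Y$ is exact at every prime of height less than $r$. The cone of the map from Lemma~\ref{23} is admissible. We have to find an admissible complex concentrated in degrees $0,\dots,r$.

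First we remove the negative degrees. Let $Y$ be admissible, with lowest nonzero term $Y_m$, $m<0$. Apply Lemma~\ref{22} to $Y_{m+r}\to\dots\to Y_m$. We get a chain map to $Y$ from the complex $K(\bx)\otimes Y_m$, placed in degrees $m,\dots,m+r$, and this map is the identity in degree $m$. Its cone $Y'$ has terms
\[
Y'_i=Y_i\oplus\bigl(K_{i-m-1}(\bx)\otimes Y_m\bigr)
\]
and is admissible. It contains the contractible subcomplex $K_0(\bx)\otimes Y_m\to Y_m$. The quotient by this subcomplex vanishes in degrees $\le m$, has the term $Y_{m+1}$ in degree $m+1$, and agrees with $Y'$ in higher degrees. So it is admissible. After finitely many steps we may assume that $Y_i=0$ for $i<0$.

Now let $Y_n$ be the highest nonzero term and suppose that $n>r$. The modules $Y_n,\dots,Y_{n-r}$ are free. If $\hgt\fp<r$, then $N_\fp$ is free, so $Y_\fp$ is a bounded exact complex of free modules and its dual is exact too. Thus Lemma~\ref{22} applies to
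\[
Y_{n-r}^*\to\dots\to Y_{n-1}^*\to Y_n^* .
\]
Dualizing the resulting map, we get a chain map $\psi:Y\to L$. Here $L=(K(\bx)\otimes Y_n^*)^*$ is placed in degrees $n,\dots,n-r$, and $\psi_n$ is an isomorphism.

Let $Y'$ be the shifted cone of $\psi$, with terms $Y'_i=Y_i\oplus L_{i+1}$. It is admissible, and it is concentrated in degrees $0,\dots,n$ because $n-r-1\ge0$. Its differential $\delta:Y_n\to Y_{n-1}\oplus L_n$ has an invertible second component. So $Y_n\to\delta(Y_n)$ is a contractible subcomplex, and the quotient by it has the term $Y_{n-1}$ in degree $n-1$. This quotient is admissible and is concentrated in degrees $0,\dots,n-1$. Repeating this step, we reach $n\le r$.
\end{proof}

The last lemma replaces a module by a cyclic one. For $r=2$ it is an explicit form of Bourbaki's construction, cf.\ \cite{hk}.

\begin{lemma}\label{25}
Let $r\ge2$ and let $C$ be a Cohen--Macaulay module of codimension $r$. There is an ideal $I$ of height $r$ such that $R/I$ is Cohen--Macaulay and $\Om^r(R/I)$ is stably isomorphic to $\Om^rC$.
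\end{lemma}

\begin{proof}
Let $J$ be generated by an $R$-sequence of length $r$ annihilating $C$. Then $J^n/J^{n+1}$ is a free $R/J$-module of rank $\binom{n+r-1}{r-1}\ge n+1$. So for large $n$ there is an epimorphism $J^n/J^{n+1}\to C$. Writing its kernel as $I/J^{n+1}$, we get an exact sequence
\[
0\to C\to R/I\to R/J^n\to0 .
\]
The module $R/J^n$ is filtered by free $R/J$-modules. Hence it is Cohen--Macaulay of codimension $r$ and has projective dimension $r$. It follows that $R/I$ is Cohen--Macaulay of codimension $r$. The horseshoe lemma gives an exact sequence
\[
0\to\Om^rC\to\Om^r(R/I)\to\Om^r(R/J^n)\to0,
\]
which splits because its last term is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the statements about a module $X$.

(1)$\Rightarrow$(2) and (4). Consider an exact sequence
\[
0\to\Om^rC\to P_{r-1}\to\dots\to P_0\to C\to0
\]
with free $P_i$. It gives $[X]\equiv(-1)^r[C]$ modulo $\ZZ[R]$, which proves (4). The set $U=\Spec R\setminus\Supp C$ is $r$-large. On $U$ the sequence splits locally, so $X|_U$ is locally free and its class lies in $\ZZ[\cO_U]$.

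(2)$\Rightarrow$(1). Duality acts on $K_0(U)$ and fixes $[\cO_U]$, so $N=X^*$ is also $K$-trivial below codimension $r$. Take the complex of Lemma~\ref{24} for $N$, dualize it, and compose the first differential with the map induced by $X\to X^{**}$. We obtain a complex
\begin{equation}\label{e21}
0\to X\oplus R^a\to Y_1^*\to\dots\to Y_r^*\to0 .
\end{equation}
It is exact at every prime $\fp$ of height less than $r$, since $X_\fp$ is free and the dual of a split exact complex is exact.

We claim that \eqref{e21} has homology only at its right end. Otherwise choose a prime $\fp$ minimal in the union of the supports of the other homology modules. Then $\hgt\fp\ge r$. After localization at $\fp$, the complex has length $r$, its nonzero terms have depth $\hgt\fp\ge r$, and its homology away from the right end has finite length. By the acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{ps} this homology is zero, a contradiction.

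Let $C$ be the homology at the right end. Then $X$ is stably isomorphic to $\Om^rC$ and $\dim C\le d-r$. All terms of \eqref{e21} are MCM, so $C$ is zero or has depth at least $d-r$. Thus $C$ is zero or Cohen--Macaulay of codimension $r$. In the first case $X$ is free, and we replace $C$ by $R/(\bx)$ for any $R$-sequence $\bx$ of length $r$.

For $r\ge2$, the equivalence of (1) and (3) is Lemma~\ref{25}.

(4)$\Rightarrow$(2), when $R$ is regular in codimension $r-1$. Write
\[
[X]=a[R]+\sum_jn_j[M_j]
\]
with $M_j$ of codimension at least $r$. This relation is a consequence of finitely many short exact sequences, which involve finitely many modules $W$. If $\hgt\fp<r$, then $X_\fp$ and all $(\Om^rW)_\fp$ are free, because $R_\fp$ is regular. Free loci are open. So there is an $r$-large open set $U$ on which $X$ and all $\Om^rW$ are locally free and all $M_j$ vanish. All $W|_U$ are then perfect, and the same short exact sequences give $[X|_U]=a[\cO_U]$ in $K_0(U)$.

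It remains to prove the statement about the ring. Sufficiency follows from (4)$\Rightarrow$(1). Conversely, let $R$ satisfy $\SC_r$, and let $\hgt\fp<r$. By (2), the MCM module $\Om^d(R/\fp)$ is free at $\fp$. So the residue field of $R_\fp$ has finite projective dimension, and $R_\fp$ is regular. Finally, for every module $M$ we have $[M]\equiv(-1)^d[\Om^dM]$ modulo $\ZZ[R]$. The implication (1)$\Rightarrow$(4) therefore gives $G_0(R)=\ZZ[R]+F^r$.
\end{proof}

\section{Applications}\label{s3}

We first record two immediate consequences of Theorem~\ref{main}. The first one supplies an explicit complement in the direct summand theorems of \cite{mt} and \cite[Section 2]{ta}.

\begin{corollary}\label{31}
\begin{enumerate}
\item If an MCM module $X$ is free at all primes of height less than $r$, then $X\oplus\Om X$ comes from codimension $r$.
\item Every MCM module is stably a $d$-th syzygy of a module of finite length if and only if $R$ is an isolated singularity and $G_0(R)$ is generated by $[R]$ and $[k]$.
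\end{enumerate}
\end{corollary}

\begin{proof}
On the free locus of $X$, the class of $X\oplus\Om X$ is that of a free module. This gives (1). Statement (2) is the case $r=d$, since $F^d$ is generated by $[k]$.
\end{proof}

Let $A^i(R)$ be the Chow group of cycles of codimension $i$ on $\Spec R$ modulo rational equivalence \cite{cf,fu}. The rule $\fp\mapsto[R/\fp]$ defines an epimorphism
\begin{equation}\label{e31}
A^i(R)\to F^i/F^{i+1}.
\end{equation}

\begin{corollary}\label{32}
Suppose that $R$ is a domain, is regular in codimension $r-1$, and has $A^i(R)=0$ for $0<i<r$. Then $R$ satisfies $\SC_r$. For $r\le3$ the converse holds. In particular, $R$ satisfies $\SC_3$ if and only if it is factorial, regular in codimension $2$, and $A^2(R)=0$.
\end{corollary}

\begin{proof}
The group $G_0(R)/F^1$ is free on the minimal primes $\fp$, and the coordinates of $[R]$ are the lengths of the rings $R_\fp$. Since $R$ has no embedded primes, $[R]$ generates this group exactly when $R$ is a domain. For a domain, $G_0(R)=\ZZ[R]\oplus F^1$. So, by Theorem~\ref{main}, $R$ satisfies $\SC_r$ if and only if it is a domain, is regular in codimension $r-1$, and $F^1=F^r$. Together with \eqref{e31}, this proves the first assertion.

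If $\SC_r$ holds with $r\ge2$, then $R$ is normal. For the converse it is thus enough to recall why \eqref{e31} is injective for $i=1,2$ over a normal domain. The coniveau spectral sequence \cite[Section V.9]{we}
\[
E_1^{p,q}=\bigoplus_{\hgt\fp=p}K_{-p-q}(k(\fp))\ \Longrightarrow\ G_{-p-q}(R)
\]
has $E_2^{p,-p}=A^p(R)$ and $E_\infty^{p,-p}=F^p/F^{p+1}$. For $p\le2$ the only higher differential that can end in $E^{p,-p}$ is $d_2:E_2^{0,-1}\to E_2^{2,-2}$. By normality $E_2^{0,-1}=R^\times$. Units come from $G_1(R)$, so $d_2=0$.
\end{proof}

For $r=1,2$ this recovers the theorems of \cite{ka,yi}. The next result shows that, among isolated hypersurface singularities, $\SC_{m+1}$ is strictly stronger than $\SC_m$ for every $m$.

\begin{corollary}\label{33}
Let $f\in(x,y)^2\subset\CC[[x,y]]$ be reduced, let $m\ge1$, and let
\[
R=\CC[[x,y,u_1,v_1,\dots,u_m,v_m]]/(f+u_1v_1+\dots+u_mv_m).
\]
Then $R$ satisfies $\SC_m$. If $f$ is irreducible, it satisfies $\SC_r$ for all $r\le d=2m+1$. If $f$ is reducible, it does not satisfy $\SC_{m+1}$.
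\end{corollary}

\begin{proof}
The ring $R$ is an isolated singularity. Write $\overline G_0(R)=G_0(R)/\ZZ[R]$, and let $R_j$ be the ring defined by $f+u_1v_1+\dots+u_jv_j$, so that $R=R_m$. For an $R_{j-1}$-module $N$, regard $N[[v_j]]$ as an $R_j$-module killed by $u_j$. Kn\"orrer's periodicity theorem \cite{kn} shows that every MCM $R_j$-module is stably isomorphic to $\Om(N[[v_j]])$ for an MCM module $N$. Hence $N\mapsto N[[v_j]]$ induces an epimorphism $\overline G_0(R_{j-1})\to\overline G_0(R_j)$.

Let $f_1,\dots,f_b$ be the irreducible factors of $f$. The class of the residue field in $G_0(R_0)$ is zero, since this field is the cokernel of an injective endomorphism of the normalization of a branch. So $G_0(R_0)$ is generated by the modules $R_0/(f_i)$. If $b=1$, we get $\overline G_0(R)=0$. In general, $\overline G_0(R)$ is generated by the modules
\[
L_i=R/(f_i,u_1,\dots,u_m),
\]
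which have codimension $m$. This proves the first two assertions.

Let $b\ge2$ and $L'=R/(f_2,v_1,\dots,v_m)$. Hochster's invariant
\[
\theta(M,L')=\ell\bigl(\Tor^R_{2i}(M,L')\bigr)-\ell\bigl(\Tor^R_{2i+1}(M,L')\bigr),\qquad i\gg0,
\]
defines a homomorphism $\overline G_0(R)\to\ZZ$. When $M\otimes L'$ has finite length, it equals Serre's intersection multiplicity over the ambient power series ring \cite{ho}. Therefore
\[
\theta(L_1,L')=\ell\bigl(\CC[[x,y]]/(f_1,f_2)\bigr)>0 .
\]
On the other hand, over an excellent isolated hypersurface singularity containing a field, $\theta(M,N)=0$ whenever $\dim M+\dim N\le d$ \cite[Section 3]{da}. Since $\dim L'=m+1$, the function $\theta(-,L')$ vanishes on $F^{m+1}$. Hence $[L_1]\notin\ZZ[R]+F^{m+1}$.
\end{proof}

Finally, the Grothendieck group in Theorem~\ref{main} cannot in general be replaced by Chow groups.

\begin{corollary}\label{34}
Let $R$ be the local ring at the origin of
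\[
S=\RR[x_1,\dots,x_{16}]/(x_1^2+\dots+x_{16}^2).
\]
Then $R$ satisfies $\SC_5$, but $A^4(R)\ne0$.
\end{corollary}

\begin{proof}
By \cite{beh}, an indecomposable non-free graded MCM module over a nondegenerate quadric corresponds, up to shift, to a simple module over the even Clifford algebra. Here this algebra is $M_{128}(\RR)\times M_{128}(\RR)$. So, up to shift, there are two such modules $\Sigma^+,\Sigma^-$. Both have rank $64$, and each is the syzygy of the other. The group $G_0(S)$ is generated by graded modules, since a module with a good filtration has the same class as its associated graded module. Hence $G_0(R)$ is generated by $[R]$ and either of the localizations of $\Sigma^\pm$. As $R$ is an isolated singularity, $\SC_5$ will follow once we place one of these classes in $\ZZ[R]+F^5$.

Let $q$ be the sum of eight squares and $B=\RR[x_1,\dots,x_8]/(q)$. Multiplication of octonions gives a linear $8\times8$ matrix factorization of $q$. Its cokernel $T$ is an MCM $B$-module of rank $4$. The ring $B$ is factorial of dimension $7$, so $[T]=4[B]+t$ in $G_0(B)$, where $t$ is a combination of modules of dimension at most $5$.

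The ring $B\otimes_\RR B$ is a quotient of $S$, so the tensor product over $\RR$ gives a biadditive map $G_0(B)\times G_0(B)\to G_0(R)$. For any $B$-module $N$, the module $N\otimes_\RR B$ has finite projective dimension over $S$. Indeed, it is the quotient of $N[x_9,\dots,x_{16}]$ by the equation of $S$, which acts on this module as a nonzerodivisor. The same holds for $B\otimes_\RR N$. Consequently $[T\otimes_\RR T]\equiv t\otimes t$ modulo $\ZZ[R]$. The class $t\otimes t$ is a combination of modules of dimension at most $10$, so it lies in $F^5$.

The $S$-module $T\otimes_\RR T$ is Cohen--Macaulay of codimension $1$, with $64$ generators in degree $0$ and $128$ independent linear relations. Its first syzygy is thus a graded MCM module of rank $64$ with at least $128$ generators. It is not free, so it is a shift of $\Sigma^+$ or $\Sigma^-$. This proves $\SC_5$.

Let $Q=\operatorname{Proj}S$ and let $h$ be the hyperplane class. Then
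\[
A^4(S)=\CH^4(Q)/h\,\CH^3(Q)
\]
by \cite[Example 2.6.3]{fu}. Moreover, $A^4(S)=A^4(R)$, cf.\ \cite{ku}. Indeed, the kernel of the restriction is generated by subvarieties $V$ missing the origin. Such a $V$ is rationally equivalent to zero, because the family $\{(w,s):sw\in V\}$ over the affine line has fibre $V$ at $s=1$ and empty fibre at $s=0$.

Now $Q$ is the quadric of an anisotropic $4$-fold Pfister form. By Rost's theorem \cite{ro,km}, its motive is the direct sum of the Tate twists by $0,\dots,7$ of the Rost motive. The latter has Chow groups $\ZZ$ in codimensions $0$ and $7$, $\ZZ/2$ in codimensions $4$ and $6$, and zero otherwise. Therefore $\CH^3(Q)\simeq\ZZ$ and $\CH^4(Q)\simeq\ZZ\oplus\ZZ/2$. The second group is not cyclic, so $A^4(R)\ne0$.
\end{proof}

We do not know whether the converse in Corollary~\ref{32} holds for $r=4$. It would also be interesting to know whether a complete intersection that is regular in codimension $2r-1$ satisfies $\SC_r$. For $r=2$ this follows from Grothendieck's factoriality theorem, and Corollary~\ref{33} shows that $2r-1$ could not be lowered.

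\end{document}
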